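\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\MSE}{{\rm MSE}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE ERROR EXPANSION FOR\\[3pt]
DESIGN BASED INCOMPLETE U-STATISTICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\it Abstract:}
Kong and Zheng (2021) approximate a U-statistic by sorting the data into
groups and letting an orthogonal array decide which groups to combine. Their
main theorem expands the mean squared error of this estimator, with no
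smoothness assumption on the kernel or the distribution. We give a short,
self-contained proof. The estimator is a randomized integration rule applied
to the kernel composed with the empirical quantile function. In this form, the
only approximation needed can be checked on indicators of boxes, where it
follows from the variance of a binomial proportion. The proof covers arrays of
every index, and identifies a term that must be added to the expansion when
the index is comparable to the number of levels.
\end{quotation}

\section{Introduction}

A U-statistic $U_0$ of order $d$ (Hoeffding (1948)) averages a kernel over all
$\binom nd$ subsets of size $d$ of the data. Blom (1976) proposed saving
computation by keeping only $m$ of them. If they are chosen at random, then $m$
must be of larger order than $n$ for the loss in mean squared error (MSE) to be
negligible. Kong and Zheng (2021) lowered this requirement with the incomplete
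U-statistic based on division and an orthogonal array (ICUDO), written
$U_{oa}$. For an array of strength $t$, their Theorem 1 reads
\begin{equation}\label{eq:KZ}
\MSE(U_{oa})=\MSE(U_0)+\frac{R(t)}{m}+o\Big(\frac1m\Big)+O\Big(\frac1{n^2}\Big),
\end{equation}
where $R(t)$ is the part of the variance of the kernel due to interactions of
order above $t$.

The obstacle in proving \eqref{eq:KZ} is that the groups depend on the data,
while the kernel is only square integrable. Kong and Zheng control the
variation within groups by truncating the kernel, passing to a uniformly
continuous kernel by Lusin's theorem, and applying the
Dvoretzky--Kiefer--Wolfowitz inequality. For the variation between groups,
they obtain an upper bound by a separate argument, which combines a formula of
Owen (1992) with auxiliary V-statistics of higher order.

For a fixed integrand on the unit cube, the corresponding problem is well
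understood. Owen (1992, 1994) derived the variance of an average over a
randomized orthogonal array, He and Qian (2014) proved a central limit theorem,
and He (2026) gave rates for the separate variance components of smooth
integrands. Kong, Wang and Zheng (2023) studied the limiting distributions of
the ICUDO and pointed out connections with this integration problem. The idea
of sampling a data set through evenly spread points of the cube appears in Do
and Hall (1991) and Xie, Giles and He (2020).

In this paper, we move all dependence on the data into the integrand, so that
the groups become fixed cells of the cube. The random integrand converges in
$L^2$, and by linearity this need only be verified when it is the indicator of
a box (Lemma \ref{lem:approx}). This one step settles the variation within and
between groups together, from above and from below. It replaces the
truncation, Lusin's theorem, the exponential inequality and the auxiliary
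V-statistics. The other two ingredients are short covariance calculations.
They are known in substance, and we prove them in full. Lemma \ref{lem:oa} is a
form of the variance formula of Owen (1994), computed in the manner of the gain
coefficients of Owen (1997). Lemma \ref{lem:uv} is the classical comparison of
U- and V-statistics.

Section 2 states the theorem and rewrites the ICUDO as an integration rule.
Section 3 concludes. The proofs are collected in the Appendix.

\section{ICUDO as an integration rule}

Let $X_1,\ldots,X_n$ be independent, with an arbitrary common distribution $F$
on $\mathbb R$, and let $g:\mathbb R^d\to\mathbb R$ be a symmetric Borel
function. Write $\Z_N=\{1,\ldots,N\}$ and
$\X_{\bm\eta}=(X_{\eta_1},\ldots,X_{\eta_d})$. Let $V$ be the average of
$g(\X_{\bm\eta})$ over all $\bm\eta\in\Z_n^d$, and $U_0$ the average over those
$\bm\eta$ with distinct entries. The MSE is taken about
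$\Theta=Eg(X_1,\ldots,X_d)$. Since the ICUDO may use an observation twice in
one evaluation of $g$, square integrability is understood as
\begin{equation}\label{eq:moment}
M=\max_{\bm\eta\in\Z_d^d}Eg^2(\X_{\bm\eta})<\infty .
\end{equation}
For $u\subseteq\Z_d$, obtain $g_u$ by integrating the arguments outside $u$
against $F$, and let $h_u=\sum_{v\subseteq u}(-1)^{|u|-|v|}g_v$ be the
Hoeffding component. Put
\[
\delta_{|u|}^2=\Var\, h_u(X_1,\ldots,X_d),\qquad \delta_{d+1}^2=0,\qquad
R(t)=\sum_{t<r\le d}\binom dr\delta_r^2 .
\]

\subsection{The estimator and its MSE}

For $1\le t\le d$ and $L\ge2$, an $OA(m,d,L,t)$ is an $m\times d$ matrix over
$\Z_L$ in which any $t$ columns show each $t$-tuple exactly $\lambda=m/L^t$
times. The number $\lambda$ is its index. Like Kong and Zheng, we take $n$ to
be a multiple of $L$, and the array to be free of coincidence defect: no two
rows agree in more than $t$ columns. Their construction has three steps.

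\begin{itemize}
\item[] Step 1. Relabel the levels in each column of an $OA(m,d,L,t)$, say
$A_0$, by a uniform random permutation, independently of the other columns and
of the data. Call the result $A=(a_{ij})$, with rows $\bm a^1,\ldots,\bm a^m$.
\item[] Step 2. Sort the data, breaking ties in any way. Let $G_l$ contain the
indices of the observations with ranks in $((l-1)n/L,\,ln/L]$.
\item[] Step 3. Draw $\bm\eta^i$ uniformly from $\prod_{j}G_{a_{ij}}$,
independently for $i\in\Z_m$, and set $U_{oa}=m^{-1}\sum_ig(\X_{\bm\eta^i})$.
\end{itemize}

\begin{theorem}\label{thm:main}
For any $(g,F)$ satisfying \eqref{eq:moment}, as $n,L\to\infty$ at any relative
rate,
\begin{equation}\label{eq:main}
\MSE(U_{oa})=\MSE(U_0)
+\frac1m\left\{R(t)-\frac{\lambda}{L}\binom{d}{t+1}\delta_{t+1}^2\right\}
+o\Big(\frac1m\Big)+O\Big(\frac1{n^2}\Big),
\end{equation}
uniformly in the array $A_0$. In particular, \eqref{eq:KZ} always holds as an
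upper bound. It holds with equality if $\lambda=o(L)$, and for every $\lambda$
if $t=d$ or $\delta_{t+1}^2=0$.
\end{theorem}

We compare this statement with the original. The limit $n,L\to\infty$ is the
one taken in Kong and Zheng's proof. Condition \eqref{eq:moment} is the moment
assumption of their Section 2.2, specialized to one sample. At the start of
their Section 2 they display only $Eg^2(X_1,\ldots,X_d)<\infty$, but that gives
no further cases. If it holds and \eqref{eq:moment} fails, then
$\MSE(U_{oa})=\infty$ whenever $n\ge dL$, as shown at the end of the Appendix.

The term in $\lambda/L$ is negligible for arrays of bounded index, and their
examples all have $\lambda=1$. The condition $\lambda=o(L)$ is also that of He
and Qian (2014). Since \eqref{eq:main} holds for all $\lambda$, it yields
\eqref{eq:KZ} in every case in which \eqref{eq:KZ} is true. The next example
shows that the term cannot always be dropped.

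\begin{example}
Let $L$ be even, and let the rows of $A_0$ be the pairs in $\Z_L^2$ with an
even sum. This is an $OA(L^2/2,2,L,1)$ free of coincidence defect, with
$\lambda=L/2$. Take $g(x_1,x_2)=x_1x_2$, $F=N(1,1)$ and $n=L^2$. Then
$R(1)=\delta_2^2=1$, whereas \eqref{eq:main} gives
$m\{\MSE(U_{oa})-\MSE(U_0)\}\to1/2$.
\end{example}

\subsection{The quantile representation}

Let $F_n$ be the empirical distribution function. For $0<w<1$, the quantile
functions $Q(w)=\inf\{x:F(x)\ge w\}$ and $Q_n(w)=X_{(\lceil nw\rceil)}$ satisfy
\begin{equation}\label{eq:quantile}
Q(w)\le z\iff w\le F(z),\qquad Q_n(w)\le z\iff w\le F_n(z).
\end{equation}
Apply them to vectors coordinatewise, and define on $(0,1)^d$
\[
f=g\circ Q,\qquad f_n=g\circ Q_n,\qquad\text{so that}\quad \int f_n=V .
\]
Cut the cube into the cells $C_{\bm a}=\prod_j((a_j-1)/L,\,a_j/L)$,
$\bm a\in\Z_L^d$. Given $A$ and the data, draw $\bm W^i$ uniformly from
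$C_{\bm a^i}$, independently for $i\in\Z_m$. These points form the randomized
orthogonal array of Owen (1992), and they are independent of the data. If $w$
is uniform on $((l-1)/L,\,l/L)$, then $\lceil nw\rceil$ is uniform on the ranks
that define $G_l$. Step 3 can therefore be carried out by taking $\eta^i_j$ to
be the index of rank $\lceil nW^i_j\rceil$, which gives
\begin{equation}\label{eq:rep}
U_{oa}=\frac1m\sum_{i=1}^mf_n(\bm W^i).
\end{equation}

We prove Theorem \ref{thm:main} by computing the variance of \eqref{eq:rep}
given the data and letting $f_n$ tend to $f$. For a smooth kernel, the same
computation gives a rate.

\begin{corollary}\label{cor:lip}
Let $g$ be Lipschitz, let $F$ be supported on a bounded interval with a density
bounded away from zero there, and let $L^2\le n$. Then the term $o(1/m)$ in
\eqref{eq:main} is $O(1/(mL))$. If $R(t)=0$, it is $O(1/(mL^2))$.
\end{corollary}

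For $d=t=2$, $m=L^2$ and $\delta_1^2>0$, this recovers Kong and Zheng's
conclusion that $\MSE(U_0)/\MSE(U_{oa})\to1$ once $m/\sqrt n\to\infty$. Their
Theorem 2 states the remainder $O(1/(mL^2))$ for $R(t)>0$ as well, but the
Appendix shows that the order $1/(mL)$ can then be attained.

\section{Conclusion}

In the representation \eqref{eq:rep}, the array determines the points and the
data determine the integrand. The array then enters only through the number of
rows that agree on a set of columns, and the sorting only through
\eqref{eq:quantile}. Atoms of $F$ and unbounded or discontinuous kernels need no
separate treatment. We have not considered the debiased ICUDO, or the version
for multi-dimensional data, where the groups come from clustering and a
substitute for the quantile function would be required.

\section*{Appendix. Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

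Theorem \ref{thm:main} rests on Lemmas \ref{lem:approx}--\ref{lem:uv}. Let
$\|\cdot\|$ be the norm of $L^2((0,1)^d)$, and put
$\|\phi\|_*=(E\|\phi\|^2)^{1/2}$ for a random function $\phi$. Let $P$ be the
orthogonal projection that replaces a function by its average on each cell.

With $J_j$ denoting integration over $w_j$, the Hoeffding decomposition on the
cube is $\phi=\sum_{u\subseteq\Z_d}\phi_u$, where
$\phi_u=\prod_{j\in u}(I-J_j)\prod_{j\notin u}J_j\,\phi$. The maps
$\phi\mapsto\phi_u$ are orthogonal projections onto mutually orthogonal
subspaces. The function $\phi_u$ depends only on the coordinates in $u$,
integrates to zero in each of them, and is constant on cells if $\phi$ is.
Because $Q$ carries the uniform distribution to $F$, we have
$\|f_u\|^2=\delta_{|u|}^2$ for $u\neq\emptyset$.

\begin{lemma}\label{lem:approx}
As $n,L\to\infty$, $\|f_n-f\|_*\to0$ and $\|f_n-Pf_n\|_*\to0$.
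\end{lemma}

\begin{proof}
Let $\mu$ be the sum of the laws of $\X_{\bm\eta}$ over $\bm\eta\in\Z_d^d$. It
is a finite measure, and $g\in L^2(\mu)$ by \eqref{eq:moment}. Let $\bm W$ be
uniform on the cube and independent of the data. Then $Q(\bm W)$ has one of
these laws. The vector $Q_n(\bm W)$ consists of $d$ draws with replacement from
the data, so its law is a mixture of them. Both laws are thus at most $\mu$,
and the linear maps
\[
\psi\mapsto\psi\circ Q_n-\psi\circ Q,\qquad \psi\mapsto(I-P)(\psi\circ Q_n)
\]
have norm at most $2$ from $L^2(\mu)$ to $\|\cdot\|_*$, for all $n$ and $L$.
Hence it suffices to show that they tend to zero on a family with dense span
in $L^2(\mu)$. The indicators $\psi$ of the orthants $\prod_j(-\infty,z_j]$ are
such a family: if $q$ is orthogonal to all of them, then $q^+d\mu$ and
$q^-d\mu$ have the same distribution function, so $q=0$.

For such a $\psi$, \eqref{eq:quantile} shows that $\psi\circ Q_n$ and
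$\psi\circ Q$ are the indicators of the boxes $\prod_j(0,F_n(z_j)]$ and
$\prod_j(0,F(z_j)]$. Therefore
\[
\|\psi\circ Q_n-\psi\circ Q\|_*^2\le\sum_{j=1}^dE|F_n(z_j)-F(z_j)|
\le\frac d{\sqrt n},\qquad
\|(I-P)(\psi\circ Q_n)\|_*^2\le\frac dL .
\]
The last bound holds because $P$ changes the indicator, by at most one, only
on the cells cut by one of the $d$ hyperplanes $w_j=F_n(z_j)$.
\end{proof}

\begin{lemma}\label{lem:oa}
For nonrandom $\phi\in L^2((0,1)^d)$, the average $S=m^{-1}\sum_i\phi(\bm W^i)$
has mean $\int\phi$, and
\[
m\Var(S)=\|\phi-P\phi\|^2+\sum_{|u|>t}\Gamma_{|u|}\|(P\phi)_u\|^2,\qquad
\Gamma_r=\sum_{t<s\le r}(-1)^{r-s}\binom rs\frac{L^s-m}{(L-1)^r}.
\]
\end{lemma}

\begin{proof}
Write $b=P\phi$, and $b(\bm a)$ for its value on $C_{\bm a}$. Each $\bm a^i$ is
uniform on $\Z_L^d$, so $ES=\int\phi$. Given $A$, the points are independent.
Hence $mE\Var(S\mid A)=\|\phi-b\|^2$, and it remains to find the variance of
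$E(S\mid A)=m^{-1}\sum_ib(\bm a^i)$.

Fix $i$. Let $e_{kj}$ be $1$ if rows $k$ and $i$ of $A_0$ agree in column $j$,
and $0$ otherwise. Given $\bm a^i$, the entries of $\bm a^k$ are independent.
The entry $a_{kj}$ equals $a_{ij}$ if $e_{kj}=1$, and is otherwise uniform on
the other $L-1$ levels. If a function sums to zero over all levels, its average
over those other levels is $-1/(L-1)$ times its value at $a_{ij}$. Thus
\[
E\{b_u(\bm a^k)\mid\bm a^i\}=b_u(\bm a^i)\prod_{j\in u}\frac{Le_{kj}-1}{L-1}.
\]
The number of rows, row $i$ included, that agree with row $i$ on $s$ given
columns is $m/L^s$ for $s\le t$, and $1$ for $s>t$. Expanding the product, we
get for $|u|=r\ge1$
\[
\sum_{k=1}^m\prod_{j\in u}(Le_{kj}-1)
=\sum_{s\le t}(-1)^{r-s}\binom rs m+\sum_{s>t}(-1)^{r-s}\binom rsL^s
=(L-1)^r\,\Gamma_r,
\]
since $\sum_s(-1)^{r-s}\binom rs=0$. Here $\Gamma_r=0$ for $r\le t$. By the
orthogonality of the $b_u$,
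\[
\sum_k\Cov\{b(\bm a^i),b(\bm a^k)\}
=\sum_{u\ne\emptyset}\Gamma_{|u|}E\{b(\bm a^i)b_u(\bm a^i)\}
=\sum_{|u|>t}\Gamma_{|u|}\|b_u\|^2 .
\]
Averaging over $i$ gives $m\Var\{E(S\mid A)\}$.
\end{proof}

\begin{lemma}\label{lem:uv}
$\MSE(V)=\MSE(U_0)+O(n^{-2})$.
\end{lemma}

\begin{proof}
We have $V-U_0=n^{-d}\sum\{g(\X_{\bm\eta})-U_0\}$, where the sum is over the
$O(n^{d-1})$ tuples with a repeated entry. So $E(V-U_0)^2=O(n^{-2})$, by
\eqref{eq:moment} and the triangle inequality. For any $\bm\eta\in\Z_n^d$, at
most a fraction $d^2/n$ of the terms of $U_0$ share an index with $\bm\eta$.
Hence $|\Cov\{U_0,g(\X_{\bm\eta})\}|\le d^2M/n$ and, on averaging,
$\Var(U_0)\le d^2M/n$. The same sum now gives $\Cov(U_0,V-U_0)=O(n^{-2})$.
Finally, $\MSE(V)-\MSE(U_0)=2\Cov(U_0,V-U_0)+E(V-U_0)^2$, because
$EU_0=\Theta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Apply Lemma \ref{lem:oa} to \eqref{eq:rep}, given the data. The conditional
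mean is $V$, so
\begin{equation}\label{eq:exact}
m\{\MSE(U_{oa})-\MSE(V)\}
=\|f_n-Pf_n\|_*^2+\sum_{|u|>t}\Gamma_{|u|}\|(Pf_n)_u\|_*^2 .
\end{equation}
By Lemma \ref{lem:approx}, the first term tends to zero and
$\|Pf_n-f\|_*\to0$. Projections do not increase norms, so
$\|(Pf_n)_u\|_*^2\to\|f_u\|^2=\delta_{|u|}^2$. None of these norms depends on
$A_0$.

If $t=d$, the sum is empty. If $t<d$, the rows are distinct on the first $t+1$
columns, so $m\le L^{t+1}$. The terms of $\Gamma_r$ with $s<r$ are then
$O(1/L)$, and $\Gamma_r=1-m/L^r+O(1/L)$ for $r>t$. In particular, the
$\Gamma_r$ are bounded, with
\begin{equation}\label{eq:gain}
\Gamma_{t+1}=1-\lambda/L+O(1/L),\qquad \Gamma_r=1+O(1/L)\quad(r\ge t+2).
\end{equation}
In both cases, the right side of \eqref{eq:exact} is
$R(t)-(\lambda/L)\binom d{t+1}\delta_{t+1}^2+o(1)$. Lemma \ref{lem:uv}
completes the proof.\hfill$\square$

\bigskip
\noindent{\bf Proof of Corollary \ref{cor:lip}.}
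Here $Q$ and $f$ are Lipschitz, so $\|f-Pf\|=O(1/L)$. Write $X_i=Q(Z_i)$ with
$Z_i=F(X_i)$ uniform. The order statistic $Z_{(k)}$ has mean $k/(n+1)$ and
variance at most $1/n$. So $E(Z_{(\lceil nw\rceil)}-w)^2=O(1/n)$ uniformly in
$w$, and $\|f_n-f\|_*=O(n^{-1/2})=O(1/L)$. Thus the first term on the right of
\eqref{eq:exact} is $O(L^{-2})$, and
$\|(Pf_n)_u\|_*^2=\{\delta_{|u|}+O(1/L)\}^2$. Both claims follow from
\eqref{eq:gain} and Lemma \ref{lem:uv}.\hfill$\square$

\medskip
To see that the order $1/(mL)$ is attained, take $d=2$, $t=1$, $m=L$, $n=L^4$,
$F$ uniform on $[0,1]$, and $g=(x_1-\frac12)(x_2-\frac12)$ on $[0,1]^2$. Then
$\Gamma_2=L/(L-1)$ and
$\|(Pf_n)_{\{1,2\}}\|_*^2=\|Pf\|^2+O(n^{-1/2})=\delta_2^2+O(L^{-2})$. Hence
\eqref{eq:exact} equals $R(1)(1+1/L)+O(L^{-2})$, with $R(1)=1/144$.

\bigskip
\noindent{\bf Necessity of \eqref{eq:moment}.}
Suppose that $n\ge dL$ and that $Eg^2(X_1,\ldots,X_d)$ and $EU_{oa}^2$ are
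finite. For $\bm r\in\Z_n^d$, put $Y_{\bm r}=g(X_{(r_1)},\ldots,X_{(r_d)})$. If
$\bm r$ has distinct entries, then $Y_{\bm r}\in L^2$, because $Y_{\bm r}^2$ is
at most the sum of $g^2(\X_{\bm\eta})$ over tuples with distinct entries. The
matrix of ranks $(\lceil nW^i_j\rceil)$ is independent of the data, so
$\sum_iY_{\bm r^i}\in L^2$ for each value $(\bm r^1,\ldots,\bm r^m)$ that it
takes with positive probability. Any $\bm r$ can occur as its first row. With
the other rows unchanged, that row can be replaced by some $\bm r'$ with
distinct entries from the same groups. Subtracting gives
$Y_{\bm r}-Y_{\bm r'}\in L^2$, so $Y_{\bm r}\in L^2$. Since
$\sum_{\bm\eta}g^2(\X_{\bm\eta})=\sum_{\bm r}Y_{\bm r}^2$, \eqref{eq:moment}
follows.\hfill$\square$

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.7pc}\setlength{\itemindent}{-1.7pc}
\setlength{\itemsep}{1pt}}
\item Blom, G. (1976). Some properties of incomplete U-statistics.
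{\it Biometrika} {\bf 63}, 573--580.
\item Do, K.-A. and Hall, P. (1991). Quasi-random resampling for the bootstrap.
{\it Statist. Comput.} {\bf 1}, 13--22.
\item He, X. (2026). Dimension-specific numerical integration variance for
general orthogonal array-based designs. arXiv:2612.41809.
\item He, X. and Qian, P. Z. G. (2014). A central limit theorem for general
orthogonal array based space-filling designs. {\it Ann. Statist.} {\bf 42},
1725--1750.
\item Hoeffding, W. (1948). A class of statistics with asymptotically normal
distribution. {\it Ann. Math. Statist.} {\bf 19}, 293--325.
\item Kong, X., Wang, X. and Zheng, W. (2023). Asymptotic distributions of a
new type of design-based incomplete U-statistics. {\it Stat} {\bf 12}, e543.
\item Kong, X. and Zheng, W. (2021). Design based incomplete U-statistics.
{\it Statist. Sinica} {\bf 31}, 1593--1618. Statements and numbering are quoted
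from arXiv:2008.04348.
\item Owen, A. B. (1992). Orthogonal arrays for computer experiments,
integration and visualization. {\it Statist. Sinica} {\bf 2}, 439--452.
\item Owen, A. B. (1994). Lattice sampling revisited: Monte Carlo variance of
means over randomized orthogonal arrays. {\it Ann. Statist.} {\bf 22},
930--945.
\item Owen, A. B. (1997). Monte Carlo variance of scrambled net quadrature.
{\it SIAM J. Numer. Anal.} {\bf 34}, 1884--1910.
\item Xie, F., Giles, M. B. and He, Z. (2020). QMC sampling from empirical
datasets. In {\it Monte Carlo and Quasi-Monte Carlo Methods}. Springer.
\end{list}}

\end{document}
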